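\documentclass[11pt,twoside]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Reaction-diffusion systems with initial data in $L^1\cap H^{-1}$:\\ a short existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Laamri and Perthame proved that reaction-diffusion systems with mass control and quadratic growth have global weak solutions for all nonnegative data in $L^1\cap H^{-1}$. They bound the approximate solutions in $L^2$ and then pass to the limit with Pierre's $L^1$ theorem, which carries most of the difficulty.

We give a direct proof. One pointwise inequality, used twice, shows that the approximate solutions are bounded in $L^2$ and that they converge strongly in $L^2$. Vitali's theorem then finishes the argument. The super-quadratic chemical systems of Laamri and Perthame follow in a few more lines. We also recover their theorem for porous media diffusion.
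\end{abstract}

\section*{Introduction}

Populations and chemical species that react and spread at different speeds are commonly described, in a smooth bounded domain $\Omega\subset\R^N$, by the system
\begin{equation}\tag{S}\label{S}
\left\{\begin{array}{ll}
\p_t u_i-d_i\Delta u_i=f_i(u_1,\dots,u_m) & \text{in } (0,\infty)\times\Omega,\quad 1\le i\le m,\\[4pt]
\p_\nu u_i=0 & \text{on } (0,\infty)\times\p\Omega,\\[4pt]
u_i(0,\cdot)=u_i^0\ge0 & \text{in } \Omega.
\end{array}\right.
\end{equation}
Suppose that the reactions preserve positivity, control the total mass and grow at most quadratically. Laamri and Perthame \cite{LP} showed that \eqref{S} then has a global weak solution whenever $u_i^0\in L^1(\Omega)\cap H^{-1}(\Omega)$.

Two things have to be proved. The first is a bound for approximate solutions in $L^2(Q_T)$, where $Q_T=(0,T)\times\Omega$. The second is that the reaction terms, which this only bounds in $L^1(Q_T)$, do not concentrate in the limit. In \cite{LP} the first point comes from a lifting argument and elliptic theory. The second is left to the $L^1$ theorem of Pierre \cite{P03,P10}, whose proof is delicate, as the authors point out.

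In this paper both points are settled by the following elementary fact.

\begin{lemma}[Key lemma]\label{key}
Let $K$ be a linear operator of norm at most $1$ on $L^2(Q_T)$, let $h\in L^2(Q_T)$, and let $0\le\theta_1,\dots,\theta_m\le\theta<1$. Assume that the nonnegative functions $v_i^n\in L^2(Q_T)$ satisfy, for every $n$,
\begin{equation}\tag{R}\label{R}
\sum_{i=1}^m v_i^n\le h+K\Big(\sum_{i=1}^m\theta_iv_i^n\Big)\qquad\text{a.e. in } Q_T.
\end{equation}
\begin{itemize}
\item[(i)] We have $\|\sum_i v_i^n\|_{L^2(Q_T)}\le(1-\theta)^{-1}\|h\|_{L^2(Q_T)}$.
\item[(ii)] If $v_i^n\to v_i$ in $L^1(Q_T)$ for all $i$, then $v_i^n\to v_i$ in $L^2(Q_T)$ for all $i$.
\end{itemize}
\end{lemma}

For \eqref{S}, the relation \eqref{R} is Duhamel's formula for a weighted sum of the unknowns, written with the largest diffusion coefficient. The function $h$ is essentially the heat flow of the data, and it is square integrable because the data are in $H^{-1}$.

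The absorption behind (i) is the perturbation argument of Ca\~nizo, Desvillettes and Fellner \cite{CDF}, used here at the exponent $2$ and without the dual problem. It belongs to the line of duality estimates of \cite{HMP,PS}. Our contribution is the observation (ii): the same absorption applies to the error $\sum_i|v_i^n-v_i|$, even though \eqref{R} is only an inequality. This is what makes the $L^1$ theorem unnecessary.

Section~\ref{sec:assumptions} fixes the setting and discusses earlier work. Section~\ref{sec:applications} proves the existence theorems for linear diffusion, and Section~\ref{sec:porous} treats porous media diffusion. Lemma~\ref{key} is proved in Appendix~\ref{ap:key}, and the facts we need on the heat equation in Appendix~\ref{ap:heat}. The main theorem uses only these two appendices and Subsection~\ref{sec:quadratic}. Appendix~\ref{ap:LP} gives a short derivation of the key estimate of \cite{LP}.

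\section{Assumptions and overview}\label{sec:assumptions}

Let $(e_k)_{k\ge0}$ be an orthonormal basis of $L^2(\Omega)$ of Neumann eigenfunctions, with $-\Delta e_k=\lambda_ke_k$ and $0=\lambda_0<\lambda_1\le\cdots$. For $w\in L^1(\Omega)$ we set
\[
\widehat w_k=\int_\Omega we_k,\qquad \|w\|_{H^{-1}}^2=\sum_{k\ge0}\frac{\widehat w_k^{\,2}}{1+\lambda_k}.
\]
The seminorm used in \cite{LP} is $|w|_{-1}=(\sum_{k\ge1}\widehat w_k^{\,2}/\lambda_k)^{1/2}$. It defines the same class $L^1\cap H^{-1}$. On $L^2(\Omega)$, $\|\cdot\|_{H^{-1}}$ is the norm of the dual of $H^1(\Omega)$. Since $\varphi$ and $|\varphi|$ have the same $H^1$ norm, we have for $v,w\in L^2(\Omega)$
\begin{equation}\label{monotone}
0\le v\le w\quad\Longrightarrow\quad\|v\|_{H^{-1}}\le\|w\|_{H^{-1}}.
\end{equation}

The Neumann heat semigroup $S(t)$ multiplies $\widehat w_k$ by $e^{-\lambda_kt}$. Its kernel $p(t,x,y)$ is nonnegative, symmetric in $(x,y)$, continuous on $(0,\infty)\times\overline\Omega\times\overline\Omega$, and has integral $1$ in $x$. For $d>0$ we define two operators by
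\[
D_dF(t)=\int_0^tS(d(t-s))F(s)\,ds,\qquad
(\widehat{K_dG})_k(t)=\int_0^td\lambda_ke^{-d\lambda_k(t-s)}\,\widehat G_k(s)\,ds.
\]
Formally $K_d=-d\Delta D_d$. Note that $\sup_{t\le T}\|D_dF(t)\|_{L^1(\Omega)}\le\|F\|_{L^1(Q_T)}$. The next lemma is classical (for (iii), see \cite{BP}), and we prove it in Appendix~\ref{ap:heat}.

\begin{lemma}\label{heat}
Let $d,T>0$.
\begin{itemize}
\item[(i)] $K_d$ has norm at most $1$ on $L^2(Q_T)$, and $\|K_dG(t)\|_{H^{-1}}^2\le\frac d2\|G\|_{L^2(Q_T)}^2$ for $t\le T$.
\item[(ii)] If $w\in L^1\cap H^{-1}$, then $t\mapsto S(dt)w$ belongs to $L^2(Q_T)\cap L^\infty(0,T;H^{-1})$.
\item[(iii)] $D_d$ is a compact operator on $L^1(Q_T)$.
\end{itemize}
\end{lemma}

\subsection{Assumptions}

We take $d_i>0$ and $f_i:[0,\infty)^m\to\R$ locally Lipschitz. The following conditions are required for all $r\in[0,\infty)^m$, with constants $a_1,\dots,a_m>0$ and $c,C\ge0$.
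\begin{itemize}
\item[\bf(P)] $f_i(r)\ge0$ whenever $r_i=0$.
\item[\bf(M')] $\sum_ia_if_i(r)\le c\,(1+\sum_ia_ir_i)$. The case $c=0$ is called {\bf(M)}.
\item[\bf(QG)] $|f_i(r)|\le C(1+|r|^2)$ for all $i$.
\end{itemize}
A \emph{global weak solution} of \eqref{S} is a nonnegative $u\in C([0,\infty);L^1(\Omega)^m)$ such that $f_i(u)\in L^1(Q_T)$ for all $T$ and
\[
u_i(t)=S(d_it)u_i^0+D_{d_i}f_i(u)(t),\qquad t\ge0,\quad 1\le i\le m.
\]

We use the same approximation as \cite{LP}:
\begin{equation}\label{trunc}
u_i^{0,n}=\min(u_i^0,n),\qquad f_i^n=\rho_nf_i,\qquad\rho_n=\Big(1+\frac1n\sum_j|f_j|\Big)^{-1}.
\end{equation}
The $f_i^n$ are bounded and locally Lipschitz. Since $0<\rho_n\le1$, they inherit (P), (M') and (QG) with the same constants. With bounded data and such reactions, \eqref{S} has a global nonnegative solution $u^n$, bounded on each $Q_T$ and classical for $t>0$; see \cite[Section 1]{P10}. It satisfies
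\begin{equation}\label{duhamel}
u_i^n(t)=S(d_it)u_i^{0,n}+D_{d_i}f_i^n(u^n)(t).
\end{equation}

\subsection{Overview}

We recall the earlier ways of passing to the limit in \eqref{duhamel}. None of them is used for linear diffusion below.

\medskip\noindent$\bullet$ \textbf{The $L^1$ theorem.} Under (P) and (M), a bound on $f^n(u^n)$ in $L^1(Q_T)$ alone yields a weak solution \cite[Theorem 5.9]{P10}. One first shows, by truncations and gradient estimates, that the limit is a supersolution of each equation. The mass inequality then gives the opposite inequalities. This is the route taken in \cite{LP}.

\medskip\noindent$\bullet$ \textbf{Higher integrability.} Concentration is excluded by an entropy structure in \cite{DFPV}, and by an $L^{2+\varepsilon}$ bound in \cite{CDF}. The latter needs $L^p$ maximal regularity and stronger assumptions on the data. For bounded data the solutions are even classical \cite{FMT}. A recent short proof of smoothness for the four-species system, with smooth data and $N\le3$, is given in \cite{BDD}.

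\medskip\noindent$\bullet$ \textbf{Duality and compactness.} Pierre and Rolland \cite{PR} localize the $L^2$ estimate in time and reach $L^1$ data, under a further condition on the negative part of the reactions. Duality arguments against concentration also appear in \cite{PSU,LM}. The result closest to Lemma~\ref{key}(ii) is due to Moussa \cite[Lemma 1]{Mou}. It gives strong $L^2$ compactness for equations $\p_tz_n-\Delta(\mu_nz_n)=R_nz_n$ with $L^2$ data, through a study of the dual problem with rough coefficients. A duality estimate with $H^{-1}$ data is proved in \cite{BMM}.

\subsection{Brief summary}

With the numbering of the arXiv version of \cite{LP}, the correspondence is as follows.
\begin{itemize}
\item Theorem~\ref{main} is the main result. It contains Theorems 7 and 15 of \cite{LP} and adds the strong $L^2$ convergence of the approximations.
\item Theorem~\ref{chem} contains Theorems 10 and 12 of \cite{LP}, on super-quadratic reactions.
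\item Theorem~\ref{pm} is Theorem 18 of \cite{LP}. Here the gain lies only in the a priori estimate, since the $L^1$ theorem was not involved.
\end{itemize}

\section{Applications of the key lemma}\label{sec:applications}

\subsection{Quadratic systems with mass control}\label{sec:quadratic}

\begin{theorem}\label{main}
Assume {\rm(P)}, {\rm(M')} and {\rm(QG)}, and let $0\le u_i^0\in L^1(\Omega)\cap H^{-1}(\Omega)$ for all $i$. Then \eqref{S} has a global weak solution $u$ such that, for all $T>0$,
\[
u_i\in L^2(Q_T)\cap L^\infty(0,T;H^{-1}(\Omega)).
\]
Moreover, a subsequence of $(u^n)$ converges to $u$ in $L^2(Q_T)^m$ for all $T>0$.
\end{theorem}

\begin{proof}
$\bullet$ \textit{First step: the relation \eqref{R}.} Put $d=\max_id_i$ and $\theta_i=1-d_i/d\in[0,1)$, and define
\[
v_i^n=a_ie^{-ct}u_i^n,\qquad U^n=\sum_iv_i^n,\qquad G^n=\sum_i\theta_iv_i^n.
\]
Since $\sum_id_iv_i^n=d(U^n-G^n)$, the weighted sum of the equations reads
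\[
\p_tU^n-d\Delta U^n=-d\Delta G^n+F^n,\qquad F^n=e^{-ct}\sum_ia_i\big(f_i^n(u^n)-cu_i^n\big),
\]
and $F^n\le ce^{-ct}$ by (M'). The $k$-th coefficient therefore solves
\[
\frac{d}{dt}\widehat U_k^n+d\lambda_k\widehat U_k^n=d\lambda_k\widehat G_k^n+\widehat F_k^n.
\]
Integrating these ordinary differential equations gives
\[
U^n(t)=S(dt)U^n(0)+K_dG^n(t)+D_dF^n(t).
\]
The semigroup preserves order and constants. Hence $D_dF^n\le\int_0^tce^{-cs}ds\le1$, and
\begin{equation}\label{pointwise}
U^n\le h+K_dG^n,\qquad\text{where}\quad h(t)=1+S(dt)\sum_ia_iu_i^0.
\end{equation}
By Lemma~\ref{heat}(i) and (ii), this is \eqref{R} on every $Q_T$.

\smallskip\noindent$\bullet$ \textit{Second step: bounds.} By Lemma~\ref{key}(i), the $u_i^n$ are bounded in $L^2(Q_T)$, and so is $G^n$. Lemma~\ref{heat}(i) and (ii) then bound the right-hand side of \eqref{pointwise} in $L^\infty(0,T;H^{-1})$. Since $0\le v_i^n\le U^n$, \eqref{monotone} shows that the $u_i^n$ are bounded in this space too.

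\smallskip\noindent$\bullet$ \textit{Third step: strong convergence.} By (QG), $f^n(u^n)$ is bounded in $L^1(Q_T)$. By \eqref{duhamel}, Lemma~\ref{heat}(iii) and a diagonal extraction, a subsequence of $(u^n)$ converges to some $u\ge0$, a.e. and in $L^1(Q_T)$ for every $T$. By Lemma~\ref{key}(ii), it converges in $L^2(Q_T)$.

\smallskip\noindent$\bullet$ \textit{Fourth step: the limit.} We have $f^n(u^n)\to f(u)$ a.e. The sequence $|u^n|^2$ converges in $L^1(Q_T)$, so (QG) makes $f^n(u^n)$ uniformly integrable. By Vitali's theorem, $f^n(u^n)\to f(u)$ in $L^1(Q_T)$. The right-hand side of \eqref{duhamel} thus converges in $C([0,T];L^1(\Omega))$, and $u$ is a global weak solution. Each coefficient of $u_i^n(t)$ converges, so the $H^{-1}$ bound passes to the limit by Fatou's lemma.
\end{proof}

\begin{remark}
The condition $u_i^0\in H^{-1}$ cannot be dropped from the statement. For $f=0$ it is equivalent to $u_i\in L^2(Q_T)$, because $\int_0^Te^{-2d_i\lambda t}dt$ is comparable to $(1+\lambda)^{-1}$.
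\end{remark}

\begin{remark}
The same proof applies to homogeneous Dirichlet conditions, with the Dirichlet eigenfunctions and with $H_0^1$ in place of $H^1$. We only used $\int_\Omega p\,dx\le1$.
\end{remark}

\subsection{Reversible reactions with one side of arbitrary degree}

The first two steps above do not use (QG), and the third uses it only to bound $f^n(u^n)$ in $L^1$. This leaves room for faster growth.

\begin{theorem}\label{chem}
Assume {\rm(P)} and {\rm(M')}. Suppose that $f_i=\sigma_i(A-B)$, where $\sigma_i\in\R$, the set $I=\{i:\sigma_i>0\}$ is not empty, and $A,B\ge0$ are locally Lipschitz. Suppose also that $A(r)\le C(1+|r|^2)$ and that $B$ depends only on $(r_i)_{i\in I}$. Then the conclusions of Theorem~\ref{main} hold for the same initial data, and $B(u)\in L^1(Q_T)$ for all $T$.
\end{theorem}

\begin{proof}
Write $A_n=(\rho_nA)(u^n)$ and $B_n=(\rho_nB)(u^n)$. By the second step, $A_n$ is bounded in $L^1(Q_T)$. Integrating an equation with index $i\in I$ gives
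\[
\sigma_i\int_{Q_T}B_n\le\sigma_i\int_{Q_T}A_n+\int_\Omega u_i^0.
\]
So the third step applies. Along a subsequence $u^n\to u$ a.e. and in $L^2(Q_T)$, and $A_n$ is uniformly integrable.

Let $\varphi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $i\in I$ and $\ell>0$, multiply the $i$-th equation by $\varphi(u_i^n-\ell)$ and integrate. Dropping the nonnegative diffusion and final-time terms, we get
\[
\sigma_i\int_{\{u_i^n\ge\ell+1\}}B_n\le\sigma_i\int_{\{u_i^n>\ell\}}A_n+\int_\Omega(u_i^0-\ell)^+,
\]
where the sets are taken in $Q_T$. The right-hand side tends to $0$ as $\ell\to\infty$, uniformly in $n$. Where $u_i^n<\ell+1$ for all $i\in I$, we have $B_n\le\max_{[0,\ell+1]^m}B$. Hence $B_n$ is uniformly integrable. Vitali's theorem gives $A_n\to A(u)$ and $B_n\to B(u)$ in $L^1(Q_T)$, and we conclude as in the fourth step.
\end{proof}

\noindent\textbf{Examples.} For exponents $\alpha,\beta,\gamma,\delta\ge1$, the two chemical systems of \cite{LP} are
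\begin{align*}
(S_{\alpha\beta\gamma}):&\quad f=(u_3^\gamma-u_1^\alpha u_2^\beta)\,(\alpha,\beta,-\gamma),\\
(S_{\alpha\beta\gamma\delta}):&\quad f=(u_3^\gamma u_4^\delta-u_1^\alpha u_2^\beta)\,(\alpha,\beta,-\gamma,-\delta).
\end{align*}
They satisfy (P), and (M) holds with the weights $(\frac1\alpha,\frac1\beta,\frac2\gamma)$ and $(\frac1\alpha,\frac1\beta,\frac1\gamma,\frac1\delta)$ respectively. Theorem~\ref{chem} applies as soon as one of the two monomials has degree at most $2$: call it $A$ and call the other one $B$. This covers $\alpha=\beta=1$ in both systems, $\gamma\le2$ in the first, and $\gamma=\delta=1$ in the second. These are all the cases treated in \cite{LP}.

\section{Porous media diffusion}\label{sec:porous}

We turn to the system with exponents $m_i>1$ and Dirichlet conditions
\begin{equation}\label{PM}
\p_tu_i-d_i\Delta u_i^{m_i}=f_i(u)\ \text{ in }(0,\infty)\times\Omega,\qquad u_i=0\ \text{ on }(0,\infty)\times\p\Omega,\qquad u_i(0)=u_i^0.
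\end{equation}
The growth condition is now, for some $\varepsilon>0$,
\begin{itemize}
\item[\bf(SQG)] $|f_i(r)|\le C\big(1+\sum_jr_j^{m_j+1-\varepsilon}\big)$ for all $i$.
\end{itemize}
In this section $H^{-1}$ is the dual of $H^1_0(\Omega)$, the latter being normed by $\|\nabla\varphi\|_{L^2}$. Property \eqref{monotone} remains true, also for $w\in L^1\cap H^{-1}$: test with $\varphi\in C_c^\infty(\Omega)$ and mollify $|\varphi|$.

A global weak solution is a nonnegative $u\in C([0,\infty);L^1(\Omega)^m)$ such that, for all $T$ and $i$, we have $u_i^{m_i}\in L^1(0,T;W_0^{1,1}(\Omega))$, $f_i(u)\in L^1(Q_T)$ and
\begin{equation}\label{veryweak}
-\int_\Omega u_i^0\psi(0)-\int_{Q_T}\big(u_i\p_t\psi+d_iu_i^{m_i}\Delta\psi\big)=\int_{Q_T}f_i(u)\psi
\end{equation}
for every $\psi\in C^{1,2}(\overline{Q_T})$ that vanishes for $x\in\p\Omega$ and for $t=T$.

\begin{theorem}\label{pm}
Assume {\rm(P)}, {\rm(M)} and {\rm(SQG)}, and let $0\le u_i^0\in L^1(\Omega)\cap H^{-1}(\Omega)$. Then \eqref{PM} has a global weak solution with $u_i\in L^{m_i+1}(Q_T)\cap L^\infty(0,T;H^{-1}(\Omega))$ for all $T>0$.
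\end{theorem}

We quote two standard results.
\begin{itemize}
\item[(a)] With the data and reactions \eqref{trunc}, system \eqref{PM} has a global weak solution $u^n$, bounded on each $Q_T$, with $(u_i^n)^{m_i}\in L^2(0,T;H_0^1(\Omega))$ \cite[Lemma 2.3]{LaPi}.
\item[(b)] Consider the scalar Dirichlet problem $\p_tw-d\Delta(|w|^{q-1}w)=F$, $w(0)=w^0$, with $q>1$. The map $(w^0,F)\mapsto w$, defined on $L^1(\Omega)\times L^1(Q_T)$, is Lipschitz into $C([0,T];L^1(\Omega))$ \cite{Vaz} and compact into $L^1(Q_T)$ \cite{Bar}.
\end{itemize}
The estimate below is Pierre's integration in time \cite{P10,LaPi}, with the data paired in $H^{-1}$ instead of $L^2$. The passage to the limit follows \cite{LaPi}.

\begin{proof}
$\bullet$ \textit{First step: bounds.} Set $U=\sum_ia_iu_i^n$, $V=\sum_ia_id_i(u_i^n)^{m_i}$ and $W(t)=\int_0^tV$. Let $M=\|\sum_ia_iu_i^0\|_{H^{-1}}$, so that $\|U(0)\|_{H^{-1}}\le M$. Summing the equations and integrating in time shows that $\Delta W(t)\in L^\infty(\Omega)$ and, by (M), that
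\begin{equation}\label{integrated}
U(t)-\Delta W(t)\le U(0).
\end{equation}
Multiply by $V=\p_tW\ge0$ and integrate over $Q_t$:
\[
\int_{Q_t}UV+\frac12\|\nabla W(t)\|_{L^2}^2\le\int_\Omega U(0)W(t)\le M\|\nabla W(t)\|_{L^2}.
\]
Thus $\int_{Q_t}UV\le M^2/2$, which bounds $u_i^n$ in $L^{m_i+1}(Q_T)$. Also $\|\nabla W(t)\|_{L^2}\le2M$, so \eqref{integrated} and \eqref{monotone} give $\|a_iu_i^n(t)\|_{H^{-1}}\le3M$.

\smallskip\noindent$\bullet$ \textit{Second step: the limit.} By (SQG), $f^n(u^n)$ is bounded in $L^s(Q_T)$ for some $s>1$. By (b) and a diagonal extraction, a subsequence of $(u^n)$ converges a.e. to some $u$. Vitali's theorem gives $f^n(u^n)\to f(u)$ and $(u_i^n)^{m_i}\to u_i^{m_i}$ in $L^1(Q_T)$. By (b) again, $u^n\to u$ in $C([0,T];L^1(\Omega)^m)$. Hence \eqref{veryweak} and the bounds of the first step pass to the limit.

\smallskip\noindent$\bullet$ \textit{Third step: the gradient.} Let $z=(u_i^n)^{m_i}$ and $\eta=1/(2m_i)$. As in \cite{BG}, we test the $i$-th equation with $1-(1+z)^{-\eta}$ and obtain
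\[
d_i\eta\int_{Q_T}\frac{|\nabla z|^2}{(1+z)^{1+\eta}}\le\|u_i^0\|_{L^1(\Omega)}+\|f_i^n(u^n)\|_{L^1(Q_T)}.
\]
Since $z$ is bounded in $L^{1+2\eta}(Q_T)$, the factor $(1+z)^{(1+\eta)/2}$ is bounded in a Lebesgue space with exponent larger than $2$. By H\"older's inequality, $z$ is bounded in $L^\kappa(0,T;W_0^{1,\kappa}(\Omega))$ for some $\kappa>1$. This space is reflexive, so it contains $u_i^{m_i}$.
\end{proof}

\appendix

\section{Proof of the key lemma}\label{ap:key}

We write $\|\cdot\|$ for the norm of $L^2(Q_T)$.

(i) Let $U^n=\sum_iv_i^n$. Since $0\le\sum_i\theta_iv_i^n\le\theta U^n$, taking norms in \eqref{R} gives $\|U^n\|\le\|h\|+\theta\|U^n\|$.

(ii) By (i) and Fatou's lemma, the limits $v_i\ge0$ belong to $L^2(Q_T)$. Put $E^n=\sum_i|v_i^n-v_i|$. Then $E^n\le\sum_iv_i^n+\sum_iv_i$, and \eqref{R} gives
\[
E^n\le H+K\Big(\sum_i\theta_i(v_i^n-v_i)\Big),\qquad H=h+\sum_iv_i+K\Big(\sum_i\theta_iv_i\Big).
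\]
The function $H\in L^2(Q_T)$ does not depend on $n$, and $|\sum_i\theta_i(v_i^n-v_i)|\le\theta E^n$. Multiplying by $E^n\ge0$ and integrating, we find
\[
(1-\theta)\|E^n\|^2\le\int_{Q_T}HE^n.
\]
The sequence $E^n$ is bounded in $L^2$ and tends to $0$ in $L^1$, so it tends to $0$ weakly in $L^2$. The right-hand side therefore tends to $0$. \qed

\section{Three facts on the heat equation}\label{ap:heat}

We prove Lemma~\ref{heat}.

(i) On the $k$-th coefficient, $K_d$ acts by convolution with $d\lambda_ke^{-d\lambda_kt}\mathbf 1_{t>0}$. This function has $L^1$ norm at most $1$ and squared $L^2$ norm $d\lambda_k/2$. The inequalities of Young and of Cauchy--Schwarz give
\[
\|(\widehat{K_dG})_k\|_{L^2(0,T)}^2\le\|\widehat G_k\|_{L^2(0,T)}^2,\qquad
\frac{|(\widehat{K_dG})_k(t)|^2}{1+\lambda_k}\le\frac d2\,\|\widehat G_k\|_{L^2(0,T)}^2.
\]
It remains to sum over $k$.

(ii) Clearly $\|S(dt)w\|_{H^{-1}}\le\|w\|_{H^{-1}}$. Moreover,
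\[
\int_0^T\|S(dt)w\|_{L^2(\Omega)}^2\,dt=\sum_k\widehat w_k^{\,2}\int_0^Te^{-2d\lambda_kt}dt\le\Big(T+\frac1{2d}\Big)\|w\|_{H^{-1}}^2.
\]

(iii) For $\tau>0$, let $\chi:\R\to[0,1]$ be continuous, equal to $0$ on $(-\infty,\tau/2]$ and to $1$ on $[\tau,\infty)$. The kernel $\chi(t-s)\,p(d(t-s),x,y)$ is continuous on $\overline{Q_T}\times\overline{Q_T}$. By Ascoli's theorem it defines a compact operator on $L^1(Q_T)$. Since $\int_\Omega p\,dx\le1$, this operator differs from $D_d$ by at most $\tau$ in norm. So $D_d$ is a norm limit of compact operators. \qed

\section{The estimate of Laamri and Perthame}\label{ap:LP}

The computation of Section~\ref{sec:porous} also gives \cite[Lemma 1]{LP}, without elliptic theory and without the term that involves the mean of $F$. It is not needed above. We denote by $\langle\cdot\rangle$ the mean over $\Omega$.

\begin{lemma}
Let $U,V,F\ge0$ be smooth on $\overline{Q_T}$ and let $b\ge0$ be a constant. Assume that $\p_tU-\Delta V=b-F$ in $Q_T$, that $\p_\nu V=0$ on $\p\Omega$, and that $U(0)=U^0$. Then
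\[
\int_{Q_T}UV\le\frac12|U^0|_{-1}^2+\int_0^T\langle V(t)\rangle\Big(b|\Omega|t+\int_\Omega U^0\Big)dt.
\]
\end{lemma}

\begin{proof}
With $W(t)=\int_0^tV$ we have $U-\Delta W\le U^0+bt$. Multiplying by $V$ and integrating gives
\[
\int_{Q_T}UV+\frac12\|\nabla W(T)\|_{L^2}^2\le\int_\Omega U^0W(T)+b\int_{Q_T}tV.
\]
Now $\int_\Omega U^0W(T)\le|U^0|_{-1}\|\nabla W(T)\|_{L^2}+\langle W(T)\rangle\int_\Omega U^0$, and Young's inequality concludes.
\end{proof}

\noindent\textbf{Comment.} In \cite{LP} the boundary conditions are written as $\p_\nu U=0$ and $\int_\Omega\Delta V=0$. The condition really used there is $\p_\nu V=0$, which holds in their applications with Neumann conditions. Without it the estimate fails, as one sees with $\Omega=(0,\pi)$, $U=1-\cos x$, $V=Lx$, $b=F=0$ and $L$ large.

\end{document}
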